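# Nearly complete localization of a single excitation in quasiperiodic qubit arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how large the fraction of localized single-excitation states can be in a waveguide coupled to qubits with cosine-modulated positions. For golden-mean modulation, this fraction was recently reported to reach up to $(3-\sqrt5)/2\approx0.38$. We prove that its supremum is $1$ and is never attained. At any fixed modulation strength that preserves the order of the qubits, the fraction tends to $1$ as the mean spacing grows in units of the wavelength. The density of states then becomes Lorentzian, and all but a vanishing fraction of the states acquire the localization length of a chain with independent random phases. Localization here means a positive Lyapunov exponent. We show that in an array of $N$ qubits it implies an inverse participation ratio of at least a negative power of $\ln N$. The results hold for every algebraic irrational modulation frequency and for almost every real one.

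## I. Introduction

Qubits coupled to a waveguide exchange photons over long distances, and their collective states control the transmission of light [1]. The arrangement of the qubits decides whether these states spread along the array. They are extended in a periodic array, whereas random positions localize all of them [2]. For independent, uniformly distributed propagation phases, the localization length is fixed by the transmission of a single scatterer [3].

Zhang *et al.* [4] studied the intermediate case of cosine-modulated positions. They observed a band of localized states numerically, at a propagation phase $\varphi=1$ per mean spacing. By counting flat inverse bands in periodic approximants, they concluded that the localized fraction is up to $(3-\sqrt5)/2$ for the golden mean.

Existing rigorous results do not determine this fraction. Exact mobility edges are known for special solvable lattices [5]. The transfer matrices of the array are of Szegő type, for which Z. Zhang [6] proved that the Lyapunov exponent is positive at strong scattering, with a threshold depending on the modulation. Averaging formulas [6,7] and density-of-states estimates [8] give positivity on sets of energies measured by their length. This does not count states, since in a periodic array the exponent vanishes on every band, however narrow. A recent all-coupling theorem for deterministic potentials [9] requires monotone sampling, which the cosine lacks. How much of the spectrum can the modulation localize?

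Here we show that it can localize any fraction below one. We give the modulation phase a small imaginary part, following Herman, Sorets and Spencer, and Avila [10,11]. States with an anomalously small Lyapunov exponent would keep their eigenvalues pinned near the real axis under this deformation. We prove that almost no eigenvalues stay there. The main tools are a transcendence measure [12], the avalanche principle of Goldstein and Schlag [13], and the comparison principle of potential theory [14].

## II. Model and methods

### A. Quasiperiodic qubit array

As in Ref. [4], the qubits sit at $z_j=d[j+\delta\cos(2\pi\beta j+\theta)]$, $j=1,\dots,N$. In the Markov approximation, a single excitation is governed by

$$H_{\rm eff}=\omega_0-i\Gamma_0E,\qquad E_{jl}=e^{i\varphi|z_j-z_l|/d}.\tag{1}$$

We assume $0<2\delta|\sin\pi\beta|<1$, so that the qubits keep their order. For the golden mean this allows $\delta$ up to about $0.536$, including the value $0.5$ used in Ref. [4]. The phase between qubits $j$ and $j+1$ is

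$$\phi_j=\varphi+a\cos x_j,\qquad x_j=x+2\pi\beta j,\qquad a=2\varphi\delta|\sin\pi\beta|,\tag{2}$$

where $x$ differs from $\theta$ by a constant. Brackets $\langle\cdot\rangle$ denote the average over $x\in[0,2\pi)$. Our spectral variable is the inverse detuning $v=\Gamma_0/(\omega_0-\omega)$.

We require constants $c_0>0$ and $\tau\ge2$ such that

$$|e^{2\pi ik\beta}-1|\ge c_0|k|^{-\tau},\qquad |Q(e^{2\pi i\beta})|\ge c_0e^{-(\deg Q+\ln H)^\tau}.\tag{3}$$

Here $k$ is any nonzero integer, and $Q$ is any nonzero integer polynomial with coefficients bounded by $H\ge3$.

Every real algebraic irrational, in particular the golden mean, satisfies (3). The first bound is Liouville's theorem. The second is Gelfond's transcendence measure for a power of an algebraic number with irrational algebraic exponent [12], applied to $(-1)^{2\beta}$.

Almost every $\beta$ also satisfies (3), by the Borel–Cantelli lemma. For the second bound, there are $e^{O(T^2)}$ polynomials with $\deg Q+\ln H\le T$, and each is smaller than $e^{-T^4}$ on a set of $\beta$ of measure $O(Te^{-T^3})$.

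Except in Secs. III E and III F, the positive constants $C,c$ depend only on $\beta$ and on a fixed compact set of values of $v$. They do not depend on $a$ or $\varphi$.

### B. Transfer matrices and Lyapunov exponent

An eigenvector satisfies $\psi=ivE\psi$. The right- and left-moving fields just before qubit $j$ form the vector

$$\zeta^{(j)}=iv\Big(\sum_{l<j}E_{jl}\psi_l,\ \sum_{l\ge j}E_{jl}\psi_l\Big)^T.\tag{4}$$

Its components add up to $\psi_j$, and $\zeta^{(j+1)}=D(\phi_j)P(v)\zeta^{(j)}$, where

$$P(v)=1+ivM,\qquad M=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad D(\phi)={\rm diag}(e^{i\phi},e^{-i\phi}).$$

Set $A_m(x)=D(\phi_m)P\cdots D(\phi_1)P$ and $p_N(v)=\det(1-ivE)$. The principal minor of $E$ on sites $j_1<\dots<j_r$ equals $\prod_k(1-E_{j_kj_{k+1}}^2)$. Expanding $A_N$ in the rank-one matrix $M$ produces the same terms, so $(A_N)_{22}=e^{-i\sum\phi_j}p_N$. The transmission amplitude obeys $|t_N|=1/|p_N|$.

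A qubit changes the flux $|\zeta_1|^2-|\zeta_2|^2$ by $-2\,{\rm Im}\,v\,|\zeta_1+\zeta_2|^2$. Let $T=A_m$, with real phases and ${\rm Im}\,v\ge0$. Applying $T$ to $(0,1)^T$ and $(T_{22},-T_{21})^T$, and using $\det T=1$, gives

$$|T_{22}|^2\ge1+\max(|T_{12}|^2,|T_{21}|^2),\qquad |T_{22}|\le\|T\|\le2|T_{22}|.\tag{5}$$

We allow $x$ to be complex and define

$$X_m(x)=\frac{\ln\|A_m(x)\|}{m},\qquad L_m(v,y)=\langle X_m(x+iy/a)\rangle,\qquad L(v,y)=\inf_m L_m(v,y).$$

The infimum is also the limit, and we write $L(v)=L(v,0)$. For real $v$ and almost every $x$, Kingman's theorem gives $-N^{-1}\ln|t_N|\to L(v)$. Thus $L>0$ is the criterion of exponentially growing resistance used in Ref. [4].

The function $L(v,y)$ is continuous [15], subharmonic in $v$, and convex in $y$ [11]. Two symmetries give

$$L(v,y)=L(v,-y)=L(\bar v,y).$$

First, $P^T$ is conjugate to $P$ by ${\rm diag}(1,-1)$, so transposition reverses the array, and the cosine is even. Second, complex conjugation combined with an exchange of components sends $P(v),D(\phi)$ to $P(\bar v),D(\bar\phi)$. Since $0\le L(v,y)\le C$ for $|y|\le1\le a$, convexity yields

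$$L(v)\le L(v,y)\le L(v)+C|y|.\tag{6}$$

### C. Density of states

Let $v_k$ be the zeros of $p_N$, which are the eigenvalues in the variable $v$. Define $\nu=\nabla^2L/2\pi$, with the Laplacian taken in the complex $v$ plane.

**Lemma 1.** For almost every $x$, the measure with weight $1/N$ at each $v_k$ converges vaguely to $\nu$. The measure $\nu$ lives on the real axis and has mass at most one.

*Proof.* By (5), ${\rm Im}\,v_k<0$. For almost every $x$ no $\sin\phi_j$ vanishes, and the two highest coefficients of $p_N$ give $\sum_kv_k=-i+\sum_{j<N}\cot\phi_j$. This is the trace of the tridiagonal inverse Hamiltonian of Ref. [16]. Hence $\sum_k|{\rm Im}\,v_k|=1$.

By (5), Kingman's theorem and Fubini's theorem, $N^{-1}\ln|p_N|\to L$ in $L^1$ on bounded parts of the upper half-plane. The sum rule bounds the local $L^1$ norm of $\ln|p_N(v)/p_N(\bar v)|$ independently of $N$. The convergence therefore extends to the lower half-plane. Taking Laplacians proves the convergence of measures, and the sum rule gives the support. ∎

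The localized fraction is

$$f=\nu\{L>0\}.$$

By Lemma 1, it is the fraction of eigenstates with $L(v_k)\ge\kappa$ and $|v_k|\le1/\kappa$, in the limit $N\to\infty$ followed by $\kappa\to0$.

### D. Random-phase reference model

In the reference model, $x,\phi_1,\dots,\phi_n$ are independent and uniform on the circle, and $\mathbb E$ is their joint average. We define $\tilde A_n$ as the product of the factors $D(\phi_j-iy\sin x_j)P(v)$, and $\tilde X_n=n^{-1}\ln\|\tilde A_n\|$.

**Lemma 2.** Let $a$ be large, $n\le(\ln a)^{1/2\tau}$ and $|y|\le1$. For every $1$-Lipschitz function $F$ with $|F(0)|\le C$,

$$\big|\langle F(X_n(x+iy/a))\rangle-\mathbb EF(\tilde X_n)\big|\le e^{-n}.$$

*Proof.* The shifted phases equal $\phi_j-iy\sin x_j+O(1/a)$. Dropping the remainder costs at most $e^{Cn}/a$.

As a function of $(\phi_1,\dots,\phi_n,x)$, the quantity $F(\tilde X_n)$ is bounded and has Lipschitz constant at most $e^{Cn}$. Fejér summation approximates it within $e^{-n}/4$ by a trigonometric polynomial of degree $e^{O(n)}$ in each variable.

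Consider one of its $e^{O(n^2)}$ modes, $\exp(ikx+i\sum_jk_j\phi_j)$. If all $k_j$ vanish, its two averages agree. Otherwise its reference average is zero, and its average along (2) has modulus $|J_k(a|Q|)|$, where $Q=\sum_jk_je^{2\pi i\beta j}$. Condition (3) gives $|Q|\ge a^{-1/2}$, and van der Corput's lemma gives $|J_k(r)|\le Cr^{-1/3}$ uniformly in $k$. These modes contribute $e^{O(n^2)}a^{-1/6}$ in total, which is negligible. ∎

## III. Results

For real $\sigma$, let $\gamma(\sigma)=\frac12\ln(1+\sigma^2)$. This is the random-phase exponent [3], since $e^{-2\gamma}$ is the transmission probability of one qubit.

**Theorem.** Suppose that $\beta$ satisfies (3).

1. As $a\to\infty$, uniformly in $\varphi$, the measure $\nu$ converges weakly to $d\sigma/[\pi(1+\sigma^2)]$, and
$$\nu\{\sigma:|L(\sigma)-\gamma(\sigma)|>\kappa\}\to0\quad\text{for every }\kappa>0.$$
In particular, $f\to1$.
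2. For every $a>0$ and every $\varphi$, we have $f<1$.
3. Fix the parameters and a compact set $\mathcal K\subset\{v\in\mathbb C:L(v)>0\}$. There is a $C$ such that, for every $\theta$ and all large $N$, each normalized eigenvector with $v_k\in\mathcal K$ satisfies ${\rm IPR}=\sum_j|\psi_j|^4\ge(\ln N)^{-C}$.

Since $a=2\varphi\delta|\sin\pi\beta|$, part 1 applies when $\varphi\to\infty$ at any fixed admissible $\delta$, however small.

We obtain the density of states in Sec. III A. Section III B passes from short blocks to the infinite array at a complex modulation phase, and Sec. III C analyzes those blocks. Section III D completes part 1. Parts 2 and 3 are proved in Secs. III E and III F.

### A. Lorentzian density of states

Take real phases and $\eta={\rm Im}\,v>0$. Attaching a block $T''$ of $n$ qubits to a block $T'$ gives

$$(T''T')_{22}=T''_{22}T'_{22}\,w,\qquad w=1+\frac{T''_{21}T'_{12}}{T''_{22}T'_{22}}.$$

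By (5), ${\rm Re}\,w$ is positive and harmonic in the upper half-plane. At $v=i/(10n)$, the matrix $T''$ is within $e^{1/5}-1<1/4$ of a diagonal unitary, so ${\rm Re}\,w\ge2/3$. Harnack's inequality then gives $|w|\ge c\eta/n$ for bounded $v$. Hence, for $m$ a multiple of $n$,

$$X_m(x)\ge\frac nm\sum_{k=0}^{m/n-1}X_n(x+2\pi\beta kn)-\frac{\ln(Cn/\eta)}{n}.\tag{7}$$

In the reference model at $y=0$, averaging over the connecting phase gives $\mathbb E\ln|w|=0$. Therefore $\mathbb E\ln|(\tilde A_n)_{22}|=n\ln|1-iv|$.

Now let $n\to\infty$ slowly with $a$. Equations (5) and (7), together with Lemma 2, show that $L(v)\to\ln|1-iv|$ in the upper half-plane. By reflection and bounded convergence, $\nu$ tends vaguely to $d\sigma/[\pi(1+\sigma^2)]$. This limit has mass one, so the convergence is weak. In the variable $\omega$, it is a Lorentzian of half-width $\Gamma_0$.

### B. Lyapunov exponent from short blocks

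Fix a compact interval $K\subset\mathbb R\setminus\{0\}$. Take $\sigma\in K$ and write $\gamma=\gamma(\sigma)$. Set

$$\epsilon=(\ln a)^{-1/(16\tau)},$$

and choose powers of two $m_0\in[\epsilon^{-4},2\epsilon^{-4})$ and $n_0\in[\epsilon^{-7},2\epsilon^{-7})$. Lemma 2 applies to both lengths when $a$ is large.

**Proposition 1.** For $v=\sigma+i\epsilon^2$, we have $0\le L_{n_0}(v,\epsilon)-L(v,\epsilon)\le C\epsilon^3$.

*Proof. Short blocks.* We use Jensen's formula in the form

$$\mathbb E_\phi\ln|\alpha e^{i\phi}+\alpha'e^{-i\phi}|=\ln\max(|\alpha|,|\alpha'|).\tag{8}$$

The matrix $P(\sigma)$ conserves flux, so the larger component of a vector remains the larger. Thus, for every $\zeta\ne0$,

$$\mathbb E_\phi\ln\|P(\sigma)D(\phi)\zeta\|_\infty=\gamma+\ln\|\zeta\|_\infty.$$

Allowing $|v-\sigma|\le2\epsilon^2$ and $|y|\le8\epsilon$ changes each increment of $\ln\|\zeta\|_\infty$ by $O(\epsilon)$. Apply the Azuma–Hoeffding inequality to the two basis vectors. For a suitable $C_1$, it gives $|\tilde X_{m_0}-\gamma|\le C_1\epsilon$ outside an event of probability $Ce^{-c/\epsilon^2}$. By Lemma 2,

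$$\big\langle(|X_{m_0}(x+iy/a)-\gamma|-C_1\epsilon)_+\big\rangle\le e^{-1/\epsilon}.$$

Let $m\ge m_0$ be a power of two. Subadditivity gives

$$\big\langle(X_m(x+iy/a)-\gamma-C_1\epsilon)_+\big\rangle\le e^{-1/\epsilon}.\tag{9}$$

For $v=\sigma+i\epsilon^2$, Eq. (7) gives

$$\big\langle(\gamma-(C_1+1)\epsilon-X_m(x))_+\big\rangle\le e^{-1/\epsilon}.\tag{10}$$

In particular,

$$L(\sigma)\le\gamma+C\epsilon,\qquad L(\sigma\pm i\epsilon^2)\ge\gamma-C\epsilon.\tag{11}$$

*Deviations at all lengths.* From now on $v=\sigma+i\epsilon^2$. Call a block regular if $|X_m(x+i\epsilon/a)-\gamma|\le\gamma/10$. Let $q_m$ be the probability over $x$ that it is not regular.

The function $s\mapsto(X_m(x+s/a)-\gamma-C_1\epsilon)_+$ is subharmonic. Its maximum on $|s|\le4\epsilon$ is at most four times its mean on $|s|\le8\epsilon$. Apply Markov's inequality with (9) and (10). Outside a set of $x$ of probability $5e^{-1/\epsilon}/\epsilon$, the superharmonic function

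$$g(s)=\gamma+(C_1+1)\epsilon-X_m(x+s/a)$$

is nonnegative on $|s|\le4\epsilon$ and satisfies $g(0)\le C\epsilon$.

We now use a form of Cartan's estimate. A positive superharmonic function $g$ on the unit disk satisfies $\int_Ie^{cg/g(0)}|ds|\le C$ on every segment $I\subset\{|s|\le1/2\}$. Indeed, $g/g(0)$ is an average of Green and Poisson kernels normalized at the origin. On $|s|\le1/2$, the kernel with pole $s'$ is at most $C(1+\ln^+|s-s'|^{-1})$. Jensen's inequality then gives the claim.

After rescaling, $g>\gamma/10$ on at most a fraction $Ce^{-c/\epsilon}$ of the segment $i\epsilon+[-\epsilon,\epsilon]$. Real shifts do not affect averages over $x$, so

$$q_m\le Ce^{-c/\epsilon}.\tag{12}$$

*Deviations at large lengths.* On the strip $|{\rm Im}\,x|\le1/a$, the function $X_m$ is subharmonic and lies in $[0,C]$. Take a cutoff $\chi({\rm Im}\,x)$ supported there, equal to one on the middle half, with $|\chi'|\le Ca$. Caccioppoli's inequality gives

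$$\int|\nabla(\chi X_m)|^2\le C\int|\nabla\chi|^2\le Ca$$

over one period. By the trace inequality, the Fourier coefficients of $X_m$ on the line ${\rm Im}\,x=\epsilon/a$ obey $\sum_k|k||\hat X_k|^2\le Ca$.

Also, $|X_m(x+2\pi\beta)-X_m(x)|\le C/m$. Split the Fourier sum at $|k|=k_0$ and use (3) for the lower modes. The variance of $X_m$ is then at most $Ca/k_0+Ck_0^{2\tau}/m^2$. Its mean is within $C\epsilon$ of $\gamma$, by (6), (9) and (11). Choosing $k_0=m^{1/2\tau}$ and applying Chebyshev's inequality gives $q_m\le Ca\,m^{-1/2\tau}$.

We use this bound for $m\ge a^{4\tau}$, and (12) for the $O(\ln a)$ smaller powers of two. The sum over powers of two satisfies

$$\sum_{m\ge m_0}q_m\le Ce^{-c/\epsilon}\ln a+C/a\le\epsilon^3.\tag{13}$$

*Doubling the length.* We use the geometric form of the avalanche principle [13,17]. Extend (2) to all integers $j$. Let ${\rm dist}(j,l)$ be the logarithm of the norm of the transfer matrix between sites $j$ and $l$, at phase $x+i\epsilon/a$. This is half the distance between two points of the hyperbolic space $SL(2,\mathbb C)/SU(2)$. Hence the products

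$$(j|l)=\tfrac12[{\rm dist}(0,j)+{\rm dist}(0,l)-{\rm dist}(j,l)]$$

satisfy Gromov's inequality $(j|l)\ge\min\{(j|k),(k|l)\}-C_2$, with an absolute constant $C_2$.

Put $b_m=(-m|m)$. Then $0\le b_m\le Cm$ and $\langle b_m\rangle=m(L_m-L_{2m})$.

Suppose that the blocks with endpoints $(-m,m)$, $(0,\pm m)$, $(0,\pm2m)$ and $(\pm m,\pm2m)$ are regular. Then $b_m\le0.2\gamma m$ and $(\pm m|\pm2m)\ge0.8\gamma m$. Two applications of Gromov's inequality give

$$b_m\ge\min\{0.8\gamma m,\,b_{2m}\}-2C_2.$$

Since $m$ is large, this forces $b_{2m}\le b_m+2C_2$. Including the irregular cases,

$$\langle b_{2m}\rangle\le\langle b_m\rangle+C+Cm(q_m+q_{2m}).$$

Iterating from $m_0$ and summing over powers of two, we find

$$L_{n_0}-L=\sum_{m\ge n_0}\frac{\langle b_m\rangle}{m}\le C\,\frac{m_0+\ln n_0}{n_0}+C\sum_{m\ge m_0}q_m\le C\epsilon^3.\qquad∎$$

### C. Response of the random-phase model

At $y=\epsilon$, the propagation factors carry gain and loss of order $\epsilon$. We show that the exponent then has no first-order response to a much smaller imaginary part of $v$.

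**Proposition 2.** Let $\tilde L(v)=\mathbb E\tilde X_{n_0}$ at $y=\epsilon$, and set

$$\mathcal D(\sigma)=\epsilon^{-2}\big[\tilde L(\sigma+2i\epsilon^2)-\tilde L(\sigma+i\epsilon^2)\big].$$

Then $\mathcal D\le C$ on $K$, and $\limsup_{a\to\infty}\mathcal D(\sigma)\le0$ for each $\sigma\in K$.

*Proof. Changing one qubit.* Write $n=n_0$ and introduce another independent uniform phase $\phi_0$. Define

$$Z=(1,1)\,\tilde A_nD(\phi_0)\,(1,1)^T.$$

Applying (8) to $\phi_0$ and $\phi_n$ gives $\mathbb E\ln|Z|=n\tilde L+O(1)$.

We raise $v$ by $i\epsilon^2$ one qubit at a time. At qubit $j$, write $Z=\xi^TD(\phi_j)\zeta$. The vector $\zeta$ contains the factors up to and including that qubit, and $\xi$ contains the rest. Given $x$, the quantities $\xi$, $\zeta$ and $\phi_j$ are independent.

By (8), the average of $\ln|Z|$ over $\phi_j$ is $\ln\max(|\xi_1\zeta_1|,|\xi_2\zeta_2|)$. Since $M^2=0$, the change of $v$ replaces $\zeta$ by $(1-\epsilon^2M)\zeta$. Let $\Delta_j$ be the resulting change of this logarithm. Then

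$$\mathcal D=\frac1n\sum_j\frac{\mathbb E\Delta_j}{\epsilon^2}+O(\epsilon^5).$$

Let $\rho_\zeta\ge1$ be the ratio of the larger to the smaller modulus of the components of $\zeta$, and define $\rho_\xi$ likewise. Directly,

$$\Delta_j\le2\epsilon^2\min(\rho_\xi,\rho_\zeta)\le2\epsilon^2(\rho_\xi\rho_\zeta)^{1/2}.$$

All entries of $P$ are bounded away from zero near $K$, and $|1+\alpha e^{2i\phi}|^{-3/4}$ has a uniformly bounded average for $|\alpha|\le1$. Averaging over the last phase entering each vector therefore bounds $\mathbb E\rho_\zeta^{3/4}$ and $\mathbb E\rho_\xi^{3/4}$, uniformly in $x$. Thus the positive part of $\Delta_j/\epsilon^2$ is bounded in $L^{3/2}$. This proves $\mathcal D\le C$ and lets us discard events of vanishing probability.

*Flux recursion.* Let $Y=(|\zeta_1|^2-|\zeta_2|^2)/|\zeta|^2=\tanh\ln|\zeta_1/\zeta_2|$. Propagation along link $l$ changes it to

$$Y^*=\tanh({\rm artanh}\,Y+2\epsilon\sin x_l).$$

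Define $r>0$ by $\cosh r=1+2\sigma^2$. Since $P(\sigma)$ conserves flux, the next qubit gives

$$Y'=\frac{Y^*}{\cosh r+\sinh r\sqrt{1-Y^{*2}}\cos\vartheta}+O(\epsilon^2).\tag{14}$$

Here $\vartheta$ is, up to a constant, the relative phase of the two components entering the qubit. It is uniform conditionally on $x$ and all earlier phases. The angles $\vartheta$ are therefore mutually independent and independent of $x$. By the transposition symmetry, $\xi$ obeys the same recursion from the other end.

The multiplier $\mu=(\cosh r+\sinh r\cos\vartheta)^{-1}$ has mean one and no atoms. Hence $\lambda=\mathbb E\mu^{1/2}<1$. By convexity, reducing the coefficient of $\cos\vartheta$ can only reduce this half-moment. Equation (14) thus gives

$$\mathbb E|Y'|^{1/2}\le\lambda\,\mathbb E|Y|^{1/2}+C\epsilon^{1/2}.$$

The initial flux is zero, so $\mathbb E|Y|^{1/2}\le C\epsilon^{1/2}$ at every site. Moreover, (14) linearizes to

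$$Y'=\mu(Y+2\epsilon\sin x_l)+O(\epsilon^2+Y^2).$$

Fix $k$ and take $k<j<n-k$. Let $\mu_{\pm1},\mu_{\pm2},\dots$ be the multipliers counted outward from link $j$. Put $W_0=1$ and $W_{\pm l}=\mu_{\pm1}\cdots\mu_{\pm l}$. Iterating the linearized recursion $k$ times on each side yields

$$\frac1{2\epsilon}\ln\left|\frac{\xi_1\zeta_1}{\xi_2\zeta_2}\right|={\rm Im}(e^{ix_j}\Xi_k)+o(1),\qquad \Xi_k=\sum_{|l|\le k}W_le^{2\pi i\beta l}.\tag{15}$$

The error tends to zero in probability, uniformly in $j$, when first $\epsilon\to0$ and then $k\to\infty$. Indeed, the quadratic terms are $o(\epsilon)$ in probability at fixed $k$. The two terms $W_{\pm k}Y/\epsilon$ inherited from distance $k$ have half-moments at most $C\lambda^k$.

*Cancellation.* Since $\mathbb EW_l^{1/2}=\lambda^{|l|}$, the sums $\Xi_k$ converge almost surely. Their limit has the form $\Xi=1+\mu_1B_++\mu_{-1}B_-$, with $B_\pm$ independent of $\mu_{\pm1}$. The multipliers are independent and have no atoms, so $\Xi\ne0$ almost surely. Also, $x_j$ is uniform and independent of $\Xi$.

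With probability tending to one, (15) therefore shows that $|\xi_1\zeta_1|$ and $|\xi_2\zeta_2|$ differ by a relative amount much larger than $\epsilon^2$. The same one remains the larger after $v$ is changed. Since $|\zeta_2/\zeta_1|\to1$ in probability,

$$\frac{\Delta_j}{\epsilon^2}=-{\rm sgn}\big[{\rm Im}(e^{ix_j}\Xi_k)\big]\,\big[1+\cos\arg(\zeta_2/\zeta_1)\big]+o(1).$$

Up to $o(1)$, the last bracket is a bounded function of the last angle $\vartheta$ alone. The sign reverses under $x\to x+\pi$ at fixed angles $\vartheta$, so the leading term has mean zero. The $L^{3/2}$ bound controls the exceptional event. The sites near the ends contribute only $O(k/n)$ to $\mathcal D$. This proves the proposition. ∎

### D. Fraction of localization

Put $u(v)=L(v,\epsilon)$ and $\nu_\epsilon=\nabla^2u/2\pi$. Let $R$ be the thin rectangle ${\rm Re}\,v\in K$, $|{\rm Im}\,v|\le\epsilon^2$. We first show that

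$$\nu_\epsilon(R)\to0.\tag{16}$$

Proposition 1, Lemma 2 and the inequality $L\le L_{n_0}$ give

$$u(\sigma+2i\epsilon^2)-u(\sigma+i\epsilon^2)\le\epsilon^2\mathcal D(\sigma)+C\epsilon^3.$$

This holds also on an interval slightly larger than $K$. Choose a smooth $\chi\ge0$ supported in that interval and equal to one on $K$.

Test $\nabla^2u$ against $\chi({\rm Re}\,v)$ times a trapezoid in ${\rm Im}\,v$ that equals one on $[-\epsilon^2,\epsilon^2]$ and vanishes outside $[-2\epsilon^2,2\epsilon^2]$. Since $u(\bar v)=u(v)$, we obtain

$$2\pi\nu_\epsilon(R)\le2\int\chi(\sigma)\mathcal D(\sigma)\,d\sigma+C\epsilon.$$

Proposition 2 and Fatou's lemma prove (16). The bound is uniform in $\varphi$, because the reference model does not involve $\varphi$.

We now return to the physical array. We use the comparison principle [14] in the following form. If $U,V$ are continuous on $R$, subharmonic inside, and $U\ge V$ on $\partial R$, then

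$$\int_{\{U<V\}}\nabla^2V\le\int_{\{U<V\}}\nabla^2U.$$

Take a compact interval $K'$ in the interior of $K$, and $0<\kappa<\min_K\gamma$. The set to be controlled is

$$\mathcal B=\{\sigma\in K':L(\sigma)<\gamma(\sigma)-\kappa\}.$$

Choose a smooth cutoff $0\le\chi_1\le1$ supported inside $K$ and equal to one on $K'$. With $\sigma={\rm Re}\,v$, define

$$h=\chi_1(\sigma)[\gamma(\sigma)-\kappa/2].$$

Choose $c_1\in(0,1)$ so that $c_1L\le\kappa/4$ on $R$. Choose $C_3$ so that $h+C_3({\rm Im}\,v)^2$ is subharmonic. Both constants can be taken independent of $a$ and $\varphi$. Set

$$U=u+C_3({\rm Im}\,v)^2,\qquad V=c_1L+h+C_3({\rm Im}\,v)^2.$$

For large $a$, Eqs. (6) and (11) give the following three comparisons.

- On the vertical sides of $R$, we have $h=0$ and $u\ge L\ge c_1L$.
- On the horizontal sides, $u\ge\gamma-C\epsilon\ge\gamma-\kappa/4\ge c_1L+h$.
- On $\mathcal B$, we have $u\le L+C\epsilon<\gamma-\kappa/2=h$.

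Thus $U\ge V$ on $\partial R$, while $\mathcal B\subset\{U<V\}$. The comparison principle and (16) yield

$$c_1\nu(\mathcal B)\le\nu_\epsilon(R)+C\epsilon^2\to0.$$

Upward deviations of $L$ from $\gamma$ are excluded on $K$ by (11). By Sec. III A, two intervals $K'$, one on each side of zero, capture as much of the mass of $\nu$ as we wish. This proves part 1.

### E. Surviving delocalized states

Fix $a>0$ and $\varphi$. We use two theorems of Avila [11] on analytic $SL(2,\mathbb C)$ cocycles with irrational frequency. First, the exponent is piecewise affine in ${\rm Im}\,x$, with integer slopes in our normalization. Second, if it is positive and affine near ${\rm Im}\,x=0$, the cocycle is uniformly hyperbolic. In that case $L$ is harmonic in $v$ nearby.

At $v=0$, we have $A_m=D(\sum_j\phi_j)$. The sums $\sum_{j\le m}\cos x_j$ are bounded in $m$, also for complex $x$. Hence $L(0,y)=0$ for all $y$.

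By continuity, $L(v,a)<1$ in some disk $|v|<v_0$. The value $y=a$ corresponds to ${\rm Im}\,x=1$. Convexity and evenness place the right slope at ${\rm Im}\,x=0$ in $[0,1)$, so it is zero. Avila's second theorem now shows that $\nu$ gives no weight to the part of this disk where $L>0$.

The disk nevertheless has positive weight. Otherwise $L\ge0$ would be harmonic on the union of the disk and the upper half-plane. Since $L(0)=0$, it would vanish there identically. But the leading coefficient of $p_N$ and the inequality ${\rm Im}\,v_k<0$ give

$$L(i\eta)\ge\ln\eta+\langle\ln|2\sin\phi_1|\rangle,$$

which is positive for large $\eta$. Therefore $\nu\{L=0\}>0$, proving part 2.

### F. Inverse participation ratio

Constants may now depend on all parameters and on $\mathcal K$. Let $v=v_k\in\mathcal K$ and $\ell=L(v)$. By Dini's theorem, $L_m\to L$ uniformly on $\mathcal K$ along powers of two.

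The large-deviation theorem for analytic cocycles with Diophantine frequency [13,18] then gives the following bound. For large such $m$, the set of real $x$ with $|X_m(x)-\ell|>\ell/20$ has measure at most $e^{-m^c}$. Choose $m$ comparable to a sufficiently high power of $\ln N$. Then $e^{-m^c}\le N^{-\tau-1}$ and $m\ge(\ln N)^2$.

By analyticity, the squared Hilbert–Schmidt norm of $A_m(x)$ is within $1$ of a trigonometric polynomial of degree $O(m)$. The set where $|X_m-\ell|>\ell/10$ is therefore covered by $O(m)$ intervals of total length at most $N^{-\tau-1}$. By (3), each interval contains at most one of the points $x_j$, $0\le j\le N$. The same argument applies at length $2m$.

Consequently, all but $O(m)$ sites $j$ are flanked by $m$-step matrices $B'$ and $B$ with

$$\|B\|,\|B'\|\le e^{1.1\ell m},\qquad \|BB'\|\ge e^{1.8\ell m}.$$

Insert between $B$ and $B'$ the projections onto $\zeta^{(j)}$ and its orthogonal complement. Since $\det B'=1$, this gives

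$$\|BB'\|\,|\zeta^{(j)}|\le\|B'\|\,|\zeta^{(j+m)}|+\|B\|\,|\zeta^{(j-m)}|.$$

Equation (4) bounds every $|\zeta^{(l)}|$ by $|v|\sqrt N$. At all these sites, $|\psi_j|\le C\sqrt N e^{-0.7\ell m}$. At least half of the weight therefore lies on the remaining $O(m)$ sites. The Cauchy–Schwarz inequality gives ${\rm IPR}\ge c/m$, proving part 3.

## IV. Summary and discussion

For golden-mean modulation, the supremum of the localized fraction is $1$, so $(3-\sqrt5)/2$ is not a general upper limit. At large spacing, all but a vanishing fraction of the states have an inverse localization length, per qubit, approaching

$$\frac12\ln\left[1+\frac{\Gamma_0^2}{(\omega-\omega_0)^2}\right].$$

Localized states thus occur far from resonance too, where each qubit scatters weakly. A positive fraction of states with zero Lyapunov exponent always survives at large detuning. This distinguishes the array from a random one at every finite spacing.

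The theorem concerns the Markov Hamiltonian (1), whose physical validity requires negligible propagation delays. It does not determine $f$ at $\varphi=1$, and it is consistent with the numerical observations made there in Ref. [4]. The proof gives no useful estimate of the spacing needed to reach a prescribed fraction. It also does not establish pure point spectrum for the infinite array, or exclude a set of exceptional energies near resonance that carries a vanishing fraction of the states.
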